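\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[A short proof of the equivalence of ensembles]{A short proof of the equivalence of ensembles on 1d-lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon, Lee and Menz proved that, for a chain of $N$ unbounded spins with strong, quadratic, finite-range interaction, the grand canonical ensemble (gce) and the canonical ensemble (ce) give the same expectations and correlations up to an error of optimal order $1/N$. We give a short, self-contained proof. It rests on one telescoping identity, applied twice, and on the Poincar\'e inequality for the gce, which we also prove. The conclusions are slightly stronger: observables may depend on up to half of the spins, their gradient is replaced by their standard deviation, and the comparison of correlations needs no exponential error term.
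\end{abstract}

\maketitle

\section{Introduction}

This article compares two probability measures for a system of real-valued spins $x_1,\dots,x_N$ with Hamiltonian $H$. The grand canonical ensemble (gce) is the Gibbs measure
\[
\mu^\sigma(dx)=\frac1Z\exp\Big(\sigma\sum_{i=1}^N x_i-H(x)\Big)dx .
\]
The canonical ensemble (ce) $\mu_m$ is the gce conditioned on $\frac1N\sum_i x_i=m$. If $\sigma$ is tuned so that the expected mean spin is $m$, a small part of the system should hardly feel the conditioning. This can be tested on expectations and on covariances, and one speaks of equivalence of ensembles on the level of observables and of correlations.

The classical route to such statements is a local central limit theorem, as in Dobrushin \& Tirozzi~\cite{DT77}. For independent spins, Diaconis \& Freedman~\cite{DF88} found the sharp error $n/N$ for observables of $n$ spins. Cancrini \& Martinelli~\cite{CM00} obtained sharp bounds for discrete spins under a mixing condition. For the unbounded spins studied here, Kwon \& Menz~\cite{KM18,KM19} proved the equivalence with weaker rates, and Kwon, Lee \& Menz~\cite{KLM19} reached the optimal rate. Theirs is the only earlier proof known to us. It starts from the decay of correlations of the gce and the local limit estimates of~\cite{KM18,KM19}. It then conditions outside a logarithmic neighborhood of the observable, controls the influence of the boundary spins, subtracts a linear combination of block spins, and estimates inner and outer Fourier integrals. Correlations require a second expansion.

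We reprove the main theorems of~\cite{KLM19} without these steps. Let $S$ be the centered total spin divided by $\sqrt N$, and let $p$ be its density under the gce. For a centered observable $f$ of $n$ spins we show that
\begin{equation}\label{e_intro}
\E[f\mid S=t]\,p(t)+\E[fS]\,p'(t)=O\Big(\frac nN\|f\|_2\Big)\qquad\text{uniformly in }t.
\end{equation}
This one estimate does all the work. Summed over the single spins, it says that $p$ almost solves the differential equation of a Gaussian density. That gives $p(0)\gtrsim1$ and $|p'(0)|\lesssim N^{-1/2}$, and then~\eqref{e_intro} at $t=0$ is the equivalence of observables. Since no gradient of $f$ appears, correlations are handled by inserting a product. To prove~\eqref{e_intro}, we integrate out growing neighborhoods of the support of $f$. This rewrites $\E[fe^{\ii\xi S}]$ as a rapidly converging sum of terms of the same form, each smaller by a factor $\sqrt{n/N}$. Doing it twice gives $n/N$.

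Several ideas are borrowed. The Fourier representation and the use of the conserved total spin to remove the linear term come from~\cite{CM00,KLM19}. Conditioning off a sparse set of sites is standard and is used in~\cite{KM18,KM20}. Telescoping over neighborhoods to derive an approximate differential equation is the method of Stein~\cite{Ste72} and Tikhomirov~\cite{Tik80}. That a Poincar\'e inequality forces decay of correlations is known, see Henderson \& Menz~\cite{HM16}. Our version, Lemma~\ref{l_contraction}, uses a variance decomposition familiar from two-stage Gibbs samplers (cf.~\cite{CLY26,Dir26}). The Poincar\'e inequality for the gce is also known~\cite{Zeg96,MN14}. We include a short proof, a variant of the bisection method of~\cite{Mar99,BCC02}, so that no result about spin systems has to be imported.

Two questions raised in~\cite{KLM19} are not addressed here:
\begin{itemize}
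\item interactions of infinite range, for which the Markov property used below fails;
\item super-quadratic single-site potentials, for which Lemma~\ref{l_characteristic} would need a replacement.
\end{itemize}

Section~\ref{s_setting} describes the model and states the results. Section~\ref{s_auxiliary} collects the properties of the gce that we need. Section~\ref{s_main} derives the theorems from the Fourier form of~\eqref{e_intro}, which is proved in Section~\ref{s_expansion}. The Appendix contains the proof of the Poincar\'e inequality.

\section*{Conventions and Notation}

\begin{itemize}
\item A constant is \emph{uniform} if it depends only on the data $R$, $\delta$, $\psi_b$ of Section~\ref{s_setting}. The letters $c,C$ stand for positive uniform constants, and $a\lesssim b$ means $a\le Cb$.
\item $[N]=\{1,\dots,N\}$. For $A\subset[N]$ we put $A^c=[N]\setminus A$ and $x^A=(x_i)_{i\in A}$.
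\item $\supp f$ is the set of sites on which $f$ depends. The norm $\|\nabla f\|_\infty$ is the Lipschitz constant of $f$ for the Euclidean distance.
\item $X$ has law $\mu^\sigma$. Without a subscript naming another measure, $\E$, $\var$, $\cov$ and the $L^q$ norms $\|\cdot\|_q$ refer to $\mu^\sigma$. A function $f$ is \emph{centered} if $\E[f]=0$.
\item $Z$ is a normalization constant, and $\mathcal L^{N-1}$ is the $(N-1)$-dimensional Hausdorff measure.
\end{itemize}

\section{Setting and main results}\label{s_setting}

The model is that of~\cite{KLM19}. Fix $R\in\mathbb N$ and $\delta\in(0,1]$, and let
\[
H(x)=\sum_{i=1}^N\big(\psi_b(x_i)+s_ix_i\big)+\frac12\sum_{i,j=1}^NM_{ij}x_ix_j,\qquad x\in\R^N,
\]
under the following assumptions:
\begin{itemize}
\item $\psi_b\in C^1(\R)$, and $\psi_b$, $\psi_b'$ are bounded. (The bound on $\psi_b''$ assumed in~\cite{KLM19} is not needed.)
\item $M$ is symmetric, $M_{ii}=1$, and $M_{ij}=0$ if $|i-j|>R$.
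\item $\sum_{j\ne i}|M_{ij}|\le1-\delta$ for all $i$. Thus $M-\mathrm{Id}$ has norm at most $1-\delta$ on $\ell^2$ and on $\ell^\infty$.
\item The field $s\in\R^N$ is arbitrary.
\end{itemize}

\begin{definition}[The two ensembles]
The gce $\mu^\sigma$ is the probability measure on $\R^N$ with density $Z^{-1}\exp(\sigma\sum_ix_i-H(x))$. The ce $\mu_m$ is the probability measure on the hyperplane $\{\frac1N\sum_ix_i=m\}$ with density $Z^{-1}\exp(-H(x))$ with respect to $\mathcal L^{N-1}$.
\end{definition}

\begin{remark}\label{r_conditioning}
Condition a gce on some of its spins and renumber the others in increasing order. The result is again a gce with the same $R$, $\delta$, $\psi_b$, since the frozen spins only change the field $s$.
\end{remark}

We write
\[
m_i=\E[X_i],\qquad S_A=\frac1{\sqrt N}\sum_{i\in A}(X_i-m_i),\qquad S=S_{[N]}.
\]
The derivative of $\frac1N\sum_im_i$ in $\sigma$ is $\var(S)$, which is bounded below by Lemma~\ref{l_characteristic}. So for each $m$ there is exactly one $\sigma$ with $\frac1N\sum_im_i=m$. Whenever both ensembles appear, $\sigma$ and $m$ are related in this way. The ce then lives on $\{S=0\}$.

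\begin{theorem}[Equivalence on the level of observables]\label{t_observables}
There are uniform constants $C$ and $N_0$ with the following property. If $N\ge N_0$ and $f:\R^N\to\R$ is continuous, of polynomial growth, and $|\supp f|\le N/2$, then
\begin{equation}\label{e_observables}
\big|\E_{\mu_m}[f]-\E_{\mu^\sigma}[f]\big|\le C\,\frac{|\supp f|}{N}\,\var_{\mu^\sigma}(f)^{1/2}.
\end{equation}
For Lipschitz $f$ the same bound holds with $\|\nabla f\|_\infty$ in place of $\var_{\mu^\sigma}(f)^{1/2}$.
\end{theorem}

\begin{theorem}[Equivalence on the level of correlations]\label{t_correlations}
If $N\ge N_0$ and $f,g:\R^N\to\R$ are Lipschitz with $|\supp f|+|\supp g|\le N/2$, then
\[
\big|\cov_{\mu_m}(f,g)-\cov_{\mu^\sigma}(f,g)\big|\le C\,\|\nabla f\|_\infty\|\nabla g\|_\infty\,\frac{|\supp f|+|\supp g|}{N}.
\]
\end{theorem}

\begin{theorem}[Decay of correlations of the ce]\label{t_decay}
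In the situation of Theorem~\ref{t_correlations},
\[
\big|\cov_{\mu_m}(f,g)\big|\le C\,\|\nabla f\|_\infty\|\nabla g\|_\infty\Big(\frac{|\supp f|+|\supp g|}{N}+e^{-c\dist(\supp f,\,\supp g)}\Big).
\]
In particular, $|\cov_{\mu_m}(X_i,X_j)|\le C(N^{-1}+e^{-c|i-j|})$.
\end{theorem}

The three theorems are proved in Section~\ref{s_main}.

\begin{remark}
The theorems of~\cite{KLM19} concern \emph{intensive} functions, meaning $|\supp f|\lesssim N^{1-\varepsilon}$ for some $\varepsilon>0$, and their bounds are void unless the functions are Lipschitz. An intensive function has $|\supp f|\le N/4$ once $N$ exceeds a threshold that does not involve $s$ or $m$. Hence the statements above contain those of~\cite{KLM19}.
\end{remark}

\section{Auxiliary Lemmas}\label{s_auxiliary}

\subsection{Poincar\'e inequality and decay of conditional expectations}

Let $\kappa(n)\in[0,\infty]$ be the smallest constant such that
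\[
\var(f)\le\kappa(n)\,\E\big[|\nabla f|^2\big]
\]
for every gce with data $R,\delta,\psi_b$, of any size, and every locally Lipschitz $f\in L^2$ with $|\supp f|\le n$.

\begin{proposition}[Poincar\'e inequality]\label{p_poincare}
The constant $\kappa:=\sup_n\kappa(n)$ is finite.
\end{proposition}

The proof is in the Appendix.

\begin{lemma}\label{l_moments}
Every centered Lipschitz function satisfies $\|f\|_4\lesssim\|\nabla f\|_\infty$. In particular, $\|S_A\|_4\lesssim(|A|/N)^{1/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_moments}]
All moments are finite because the gce has Gaussian tails. If $\|\nabla f\|_\infty=1$, then Proposition~\ref{p_poincare} gives $\E[f^2]\le\kappa$ and $\var(f^2)\le4\kappa\E[f^2]$. So $\E[f^4]\le5\kappa^2$.
\end{proof}

For $A\subset[N]$, let $\partial A$ be the set of sites within distance $R$ of both $A$ and $A^c$. The next lemma does not rely on Proposition~\ref{p_poincare}, and it is used again in the Appendix.

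\begin{lemma}\label{l_contraction}
Suppose $|\partial A|\le n$ and $\kappa(n)<\infty$. Let $f\in L^2$ be centered with $\supp f\subset A$, and let $h=\E[f\mid X^{A^c}]$. Then $\supp h\subset\partial A\setminus A$ and
\[
\|h\|_2\le\theta_n\|f\|_2,\qquad\text{where }\ \theta_n=\frac{\kappa(n)}{\sqrt{1+\kappa(n)^2}}<1 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_contraction}]
The conditional law of $X^A$ depends only on the spins in $\partial A\setminus A$, which gives the first claim. For the second we may assume that $f$ is real and bounded. Differentiating in the direction of a unit vector $u\in\R^{A^c}$ yields
\[
u\cdot\nabla h=-\cov\big(f,\ell\mid X^{A^c}\big),\qquad \ell(x)=\sum_{i\in A,\ j\in A^c}M_{ij}u_jx_i .
\]
Here $\supp\ell\subset\partial A$ and $|\nabla\ell|\le1$, so $\var(\ell\mid X^{A^c})\le\kappa(n)$ by Remark~\ref{r_conditioning}. The Cauchy--Schwarz inequality gives $|\nabla h|^2\le\kappa(n)\var(f\mid X^{A^c})$. Therefore
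\[
\|h\|_2^2\le\kappa(n)\,\E\big[|\nabla h|^2\big]\le\kappa(n)^2\,\E\big[\var(f\mid X^{A^c})\big]=\kappa(n)^2\big(\|f\|_2^2-\|h\|_2^2\big).\qedhere
\]
\end{proof}

For a nonempty set $A\subset[N]$ and a centered $f\in L^2$ with $\supp f\subset A$, define for $k\ge0$
\begin{equation}\label{e_fk}
A_k=\{j\in[N]:\dist(j,A)\le kR\},\qquad f_0=f,\qquad f_{k+1}=\E\big[f\mid X^{A_k^c}\big].
\end{equation}
Note that $|A_k|\le(2kR+1)|A|$ and that $f_k=0$ for $k>N$.

\begin{lemma}\label{l_decay}
There is a uniform $\rho\in(0,1)$ such that $\supp f_k\subset A_k$ and $\|f_k\|_q\le2\rho^k\|f\|_q$ for all $k\ge0$ and $q\in\{4/3,2\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_decay}]
Put $\theta=\kappa/\sqrt{1+\kappa^2}$ and $\rho=\sqrt\theta$. Since $f_{k+1}=\E[f_k\mid X^{A_k^c}]$, Lemma~\ref{l_contraction} and induction give $\supp f_k\subset A_k$ and $\|f_k\|_2\le\theta^k\|f\|_2$. The linear map $g\mapsto(g-\E[g])_k$ on functions of $X^A$ thus has norm at most $\theta^k$ in $L^2$, and at most $2$ in $L^1$. By the Riesz--Thorin theorem its norm in $L^{4/3}$ is at most $(2\theta^k)^{1/2}$.
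\end{proof}

\subsection{The characteristic function of the total spin}

\begin{lemma}\label{l_characteristic}
We have $\var(S)\gtrsim1$. If $N\ge8(R+1)$ and $g\in L^1$ satisfies $|\supp g|\le N/2$, then
\[
\big|\E[ge^{\ii\xi S}]\big|\lesssim\|g\|_1(1+|\xi|)^{-4}\qquad\text{for all }\xi\in\R .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_characteristic}]
Choose a set $I\subset(\supp g)^c$ inside one residue class modulo $R+1$, with $|I|\ge N/(2R+2)$. Given $X^{I^c}$, the spins in $I$ are independent. Each has a density of the form
\[
\nu(z)=Z^{-1}\exp\big(-(z-a)^2/2-\psi_b(z)\big),\qquad a\in\R .
\]
With $b=\exp(-2\sup|\psi_b|)$, this density lies between $b$ and $1/b$ times the normal density with mean $a$ and variance $1$. So its variance is at least $b$. Taking $g=1$, we get $\var(S)\ge\E[\var(S\mid X^{I^c})]\ge b|I|/N\gtrsim1$.

The same comparison shows that the characteristic function of $\nu$ obeys
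\[
|\hat\nu(t)|\le1-b+be^{-t^2/2}\qquad\text{and}\qquad|t\hat\nu(t)|\le\int|\nu'|\le\int\big(|z-a|+|\psi_b'(z)|\big)\nu(z)\,dz\lesssim1 .
\]
Using the first bound for bounded $t$ and the second for large $t$, we find $|\hat\nu(t)|^2\le(1+ct^2)^{-1}$. Since $g$ is a function of $X^{I^c}$ and $|I|\ge4$, conditioning and Bernoulli's inequality give
\[
\big|\E[ge^{\ii\xi S}]\big|\le\|g\|_1\Big(1+\frac{c\xi^2}{N}\Big)^{-|I|/2}\le\|g\|_1\Big(1+\frac{c|I|}{4N}\,\xi^2\Big)^{-2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t_observables}, Theorem~\ref{t_correlations} and Theorem~\ref{t_decay}}\label{s_main}

From now until the Appendix we assume $N\ge8(R+1)$ and write $\varphi(\xi)=\E[e^{\ii\xi S}]$. By Lemma~\ref{l_characteristic}, $|\varphi(\xi)|\lesssim(1+|\xi|)^{-4}$. The following expansion is the heart of the argument and is proved in Section~\ref{s_expansion}.

\begin{proposition}\label{p_expansion}
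Let $f\in L^2$ be centered with $n=|\supp f|\le N/2$. Then
\begin{equation}\label{e_linear}
\big|\E[fS]\big|\lesssim\Big(\frac nN\Big)^{1/2}\|f\|_2
\end{equation}
and, for all $\xi\in\R$,
\begin{equation}\label{e_expansion}
\big|\E[fe^{\ii\xi S}]-\ii\xi\,\E[fS]\,\varphi(\xi)\big|\lesssim\frac nN\,\|f\|_2\,(1+|\xi|)^{-2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t_observables}]
For continuous $f$ of polynomial growth, let
\[
p_f(t)=\frac1Z\int_{\{S=t\}}f(x)\exp\Big(\sigma\sum_ix_i-H(x)\Big)\mathcal L^{N-1}(dx),
\]
where $Z$ normalizes the gce. This function is continuous and integrable. Because $|\nabla S|=1$, its Fourier transform is $\E[fe^{\ii\xi S}]$. In particular $p:=p_1$ is the density of $S$, and
\[
p_f(0)=\E_{\mu_m}[f]\,p(0).
\]
As $\xi\varphi(\xi)$ is integrable, $p$ is $C^1$ and $\ii\xi\varphi(\xi)$ has inverse Fourier transform $-p'$. So if $f$ is centered and $n=|\supp f|\le N/2$, Fourier inversion turns~\eqref{e_expansion} into
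\begin{equation}\label{e_density}
\big|p_f(t)+\E[fS]\,p'(t)\big|\lesssim\frac nN\|f\|_2\qquad\text{for all }t\in\R .
\end{equation}

Apply~\eqref{e_density} to $f=X_j-m_j$, sum over $j\in[N]$, and divide by $\sqrt N$. Since $p_S(t)=tp(t)$, we obtain
\begin{equation}\label{e_ode}
|tp(t)+vp'(t)|\lesssim N^{-1/2},\qquad v:=\var(S).
\end{equation}
By Lemmas~\ref{l_moments} and~\ref{l_characteristic}, $c\le v\le C$. Setting $t=0$ gives $|p'(0)|\lesssim N^{-1/2}$. Moreover, \eqref{e_ode} says that the derivative of $e^{t^2/(2v)}p(t)$ is $O(N^{-1/2})$ for $|t|\le2\sqrt v$. Hence $p(t)\le p(0)+CN^{-1/2}$ on this interval, and Chebyshev's inequality yields
\[
\frac34\le\int_{|t|\le2\sqrt v}p(t)\,dt\le4\sqrt v\,\big(p(0)+CN^{-1/2}\big).
\]
Thus $p(0)\gtrsim1$ for all $N$ above a uniform $N_0$.

Now let $f$ be as in the theorem. We may assume it is centered. By~\eqref{e_density} at $t=0$ and~\eqref{e_linear},
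\[
\big|\E_{\mu_m}[f]\big|\lesssim|p_f(0)|\lesssim\big|\E[fS]\big|\,|p'(0)|+\frac nN\|f\|_2\lesssim\frac{\sqrt n+n}{N}\,\|f\|_2 .
\]
This proves~\eqref{e_observables}. The statement for Lipschitz $f$ follows from Lemma~\ref{l_moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_correlations}]
We may assume that $f$ and $g$ are centered. Then
\[
\cov_{\mu_m}(f,g)-\cov_{\mu^\sigma}(f,g)=\big(\E_{\mu_m}[fg]-\E_{\mu^\sigma}[fg]\big)-\E_{\mu_m}[f]\,\E_{\mu_m}[g].
\]
Let $n=|\supp f|+|\supp g|$. By~\eqref{e_observables}, applied to $fg$, $f$ and $g$, the right-hand side is at most
\[
C\,\frac nN\,\|f\|_4\|g\|_4+C\,\frac{n^2}{N^2}\,\|f\|_2\|g\|_2
\]
in absolute value. Lemma~\ref{l_moments} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_decay}]
Let $f,g$ be centered and nonconstant. Use~\eqref{e_fk} with $A=\supp f$ and $k=\lceil\dist(\supp f,\supp g)/R\rceil$. If $k\ge1$, then $\supp g\subset A_{k-1}^c$. So in all cases $\E[fg]=\E[f_kg]$, and Lemmas~\ref{l_decay} and~\ref{l_moments} give $|\cov_{\mu^\sigma}(f,g)|\lesssim\rho^k\|\nabla f\|_\infty\|\nabla g\|_\infty$. It remains to add the bound of Theorem~\ref{t_correlations}.
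\end{proof}

\section{Proof of Proposition~\ref{p_expansion}}\label{s_expansion}

We allow $f$ to be complex-valued and assume $f\neq0$. Put $\eta=(n/N)^{1/2}$, take $A=\supp f$ in~\eqref{e_fk}, and set
\[
d_k=f_k-f_{k+1},\qquad S_k=S_{A_k},\qquad g_k=d_k\big(1-e^{-\ii\xi S_k}\big).
\]
Lemmas~\ref{l_decay} and~\ref{l_moments} give, for $q\in\{4/3,2\}$,
\begin{equation}\label{e_sizes}
\|d_k\|_q\lesssim\rho^k\|f\|_q,\qquad\|S_k\|_4\lesssim\eta\sqrt{k+1}.
\end{equation}
Let $K\ge0$ be the largest integer with $(2KR+1)n\le N/2$. Then $f_K$ and $g_0,\dots,g_{K-1}$ depend only on the spins in $A_K$, and $|A_K|\le N/2$. By maximality $K+1\gtrsim\eta^{-2}$. So $\rho^K\lesssim\eta^2$ and
\begin{equation}\label{e_tail}
\|f_K\|_q\lesssim\eta^2\|f\|_q\qquad\text{for }q\in\{4/3,2\}.
\end{equation}

\smallskip
\noindent\emph{Step 1: Telescoping.}
We have $\E[d_k\mid X^{A_k^c}]=0$, and $S-S_k$ is a function of $X^{A_k^c}$. Therefore
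\[
\E[d_kS]=\E[d_kS_k]\qquad\text{and}\qquad\E[d_ke^{\ii\xi S}]=\E[g_ke^{\ii\xi S}].
\]
Summing the first identity over all $k\ge0$ and using~\eqref{e_sizes} proves~\eqref{e_linear}. Summing the second over $k<K$ gives
\begin{equation}\label{e_telescope}
\E[fe^{\ii\xi S}]=\sum_{k<K}\E[g_ke^{\ii\xi S}]+\E[f_Ke^{\ii\xi S}].
\end{equation}

\smallskip
\noindent\emph{Step 2: First order.}
Since $|g_k|\le|\xi d_kS_k|$, H\"older's inequality and~\eqref{e_sizes} give
\[
\|g_k\|_1\le|\xi|\,\|d_k\|_{4/3}\|S_k\|_4\lesssim|\xi|\,\eta\sqrt{k+1}\,\rho^k\|f\|_{4/3}.
\]
Apply Lemma~\ref{l_characteristic} to each term of~\eqref{e_telescope}, using~\eqref{e_tail} for the last one. The result is $|\E[fe^{\ii\xi S}]|\lesssim\eta\|f\|_{4/3}(1+|\xi|)^{-3}$. As $f$ was arbitrary, centering shows that every complex $g\in L^2$ with $|\supp g|\le N/2$ satisfies
\begin{equation}\label{e_first}
\big|\E[ge^{\ii\xi S}]-\E[g]\,\varphi(\xi)\big|\lesssim\Big(\frac{|\supp g|}{N}\Big)^{1/2}\|g\|_{4/3}\,(1+|\xi|)^{-3}.
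\end{equation}

\smallskip
\noindent\emph{Step 3: Second order.}
Fix $\xi$ and $k<K$. We have $|\supp g_k|/N\lesssim(k+1)\eta^2$ and
\[
\|g_k\|_{4/3}\le|\xi|\,\|d_k\|_2\|S_k\|_4\lesssim|\xi|\,\eta\sqrt{k+1}\,\rho^k\|f\|_2 .
\]
So~\eqref{e_first} with $g=g_k$ reads
\[
\big|\E[g_ke^{\ii\xi S}]-\E[g_k]\,\varphi(\xi)\big|\lesssim\eta^2(k+1)\rho^k\|f\|_2\,(1+|\xi|)^{-2}.
\]
From $|1-e^{-\ii u}-\ii u|\le u^2/2$ and $\E[d_kS_k]=\E[d_kS]$ we also get
\[
\big|\E[g_k]-\ii\xi\,\E[d_kS]\big|\le\xi^2\|d_k\|_2\|S_k\|_4^2\lesssim\xi^2\eta^2(k+1)\rho^k\|f\|_2 .
\]
Multiply this by $|\varphi(\xi)|\lesssim(1+|\xi|)^{-4}$, add it to the previous bound, and sum over $k<K$. By~\eqref{e_telescope} and $\sum_{k<K}d_k=f-f_K$,
\[
\big|\E[(f-f_K)e^{\ii\xi S}]-\ii\xi\,\E[(f-f_K)S]\,\varphi(\xi)\big|\lesssim\eta^2\|f\|_2\,(1+|\xi|)^{-2}.
\]
Finally, Lemma~\ref{l_characteristic}, $\|S\|_2\lesssim1$ and~\eqref{e_tail} show that both $\E[f_Ke^{\ii\xi S}]$ and $\xi\,\E[f_KS]\,\varphi(\xi)$ are $O(\eta^2\|f\|_2(1+|\xi|)^{-3})$. This proves~\eqref{e_expansion}. \qed

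\section{Appendix: Proof of Proposition~\ref{p_poincare}}

We use Lemma~\ref{l_contraction} and two standard facts.
\begin{itemize}
\item The Poincar\'e constant of a product measure is the largest of the constants of its factors \cite[Section~4.3]{BGL14}.
\item Let $U:\R^n\to\R$ be the sum of a function with Hessian at least $\delta\,\mathrm{Id}$ and an $L$-Lipschitz function. Then the Poincar\'e constant of $Z^{-1}e^{-U}dy$ is bounded in terms of $\delta$, $L$ and $n$. This is Miclo's trick \cite[Lemma~2.1]{BGMZ18}: mollify the Lipschitz part, then apply the Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma.
\end{itemize}
We absorb $\sigma$ into $s$.

\smallskip
\noindent\emph{Step 1: $\kappa(n)<\infty$ for each $n$.}
Let $|\Gamma|\le n$, and let $e^{-U}$ be the density of $X^\Gamma$. The vector $\E[\nabla H\mid X^\Gamma=y]$ equals $\nabla U(y)$ on $\Gamma$. It vanishes on $\Gamma^c$, by integration by parts. In other words,
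\[
(\nabla U(y),0)=M\,\E[X\mid X^\Gamma=y]+s+\beta(y),\qquad\beta_j(y)=\E[\psi_b'(X_j)\mid X^\Gamma=y].
\]
Multiply by $M^{-1}$ and restrict to $\Gamma$. With $G=((M^{-1})_{ij})_{i,j\in\Gamma}$, this gives
\[
\nabla U(y)=G^{-1}\big(y+(M^{-1}s)^\Gamma\big)+G^{-1}\big(M^{-1}\beta(y)\big)^\Gamma .
\]
The eigenvalues of $M$, and hence those of $G^{-1}$, lie in $[\delta,2]$. Also $M^{-1}$ has norm at most $1/\delta$ on $\ell^\infty$, by the Neumann series. So $U$ is a quadratic function with Hessian at least $\delta\,\mathrm{Id}$ plus a function with Lipschitz constant at most $2\sqrt n\sup|\psi_b'|/\delta$. Miclo's trick gives $\kappa(n)<\infty$.

\smallskip
\noindent\emph{Step 2: Some block carries little variance.}
Let $N\ge3R$ and $r=\lfloor N/(3R)\rfloor$. Consider the consecutive blocks
\[
B_k=\lfloor N/3\rfloor+\{(k-1)R+1,\dots,kR\},\qquad k=1,\dots,r .
\]
Let $f\in L^2$ be real and centered, and put $h_k=\E[f\mid X^{B_k}]$. For $k<r$ the set $A=\{1,\dots,\max B_k\}$ has $\partial A=B_k\cup B_{k+1}$. By Step~1, Lemma~\ref{l_contraction} applies to it with $\theta:=\theta_{2R}<1$. Thus conditioning a centered function of $X^{B_k}$ on the spins to the right of $B_k$ produces a centered function of $X^{B_{k+1}}$, and contracts the $L^2$ norm by the factor $\theta$. Iterating,
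\[
|\E[h_kh_l]|\le\theta^{|k-l|}\|h_k\|_2\|h_l\|_2 .
\]
With $D=(1+\theta)/(1-\theta)$ it follows that
\[
\sum_k\|h_k\|_2^2=\E\Big[f\sum_kh_k\Big]\le\|f\|_2\Big\|\sum_kh_k\Big\|_2\le\|f\|_2\Big(D\sum_k\|h_k\|_2^2\Big)^{1/2}.
\]
Hence $\sum_k\|h_k\|_2^2\le D\|f\|_2^2$. Since $r\ge N/(6R)$, some $k$ satisfies
\begin{equation}\label{e_block}
\|h_k\|_2^2\le\frac{C_0}{N}\|f\|_2^2,\qquad C_0:=6RD .
\end{equation}

\smallskip
\noindent\emph{Step 3: Bisection.}
Let $\gamma_N\le\kappa(N)$ be the supremum of the Poincar\'e constants of all gces with $N$ sites. Let $N\ge2C_0$, let $f\in L^2$ be centered and locally Lipschitz, and choose $k$ as in~\eqref{e_block}. Given $X^{B_k}$, the spins on the two sides of $B_k$ form independent gces with at most $2N/3$ sites each. By tensorization,
\[
\Big(1-\frac{C_0}{N}\Big)\|f\|_2^2\le\|f\|_2^2-\|h_k\|_2^2=\E\big[\var(f\mid X^{B_k})\big]\le\max_{N'\le2N/3}\gamma_{N'}\ \E\big[|\nabla f|^2\big].
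\]
Therefore $\gamma_N\le e^{2C_0/N}\max_{N'\le2N/3}\gamma_{N'}$. Iterate this until the size drops below $2C_0$. The exponents collected along the way add up to at most $\sum_{j\ge0}(2/3)^j=3$. We conclude that
\[
\kappa=\sup_N\gamma_N\le e^3\kappa(\lceil2C_0\rceil)<\infty .
\]
\qed

\end{document}
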